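# Non-integrability and chaos for two counter-rotating vortices in domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two point vortices in a smooth bounded planar domain, with strengths of opposite sign and non-zero sum. We prove that there is no second real analytic first integral as soon as one component of the boundary is not a circle. Thus the disc is the only simply connected domain in which the problem is integrable. Moreover, all sufficiently low energy levels have positive topological entropy, except possibly for finitely many ratios of the strengths when the boundary component has a rotational symmetry of order at least six. We also prove that a single vortex moving close to a non-circular boundary component always advects the fluid chaotically. The domain need not be convex, analytic, generic or close to a disc.

**MSC 2020:** Primary 37J30; Secondary 34C37, 37B40, 37N10, 76B47

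**Key words:** point vortices; non-integrability; chaotic advection; splitting of separatrices; topological horseshoe

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded domain with $C^\infty$ boundary. We write
$$G(z,w)=-\tfrac1{2\pi}\log|z-w|-g(z,w)$$
for its Dirichlet Green function and $h(z)=g(z,z)$ for its Robin function. Two point vortices with strengths $\kappa_1,\kappa_2$ move according to
$$\kappa_j\dot z_j=J\nabla_{z_j}H,\qquad H=\kappa_1\kappa_2G(z_1,z_2)-\tfrac12\kappa_1^2h(z_1)-\tfrac12\kappa_2^2h(z_2),\tag{1.1}$$
where $J(a,b)=(b,-a)$. The phase space is $\mathcal F_2\Omega=\{(z_1,z_2)\in\Omega^2:z_1\ne z_2\}$. The system describes an ideal fluid whose vorticity is concentrated at two points; see [9, 13].

In the whole plane up to three vortices form an integrable system. Non-integrability of four vortices, for particular strengths, goes back to Ziglin [22] and Koiller and Carvalho [8]; see the survey [10]. A boundary generally destroys the symmetries, so the question already arises for two vortices. In a disc centred at $0$ the function $\kappa_1|z_1|^2+\kappa_2|z_2|^2$ is a second integral. In other domains (1.1) is expected to be non-integrable [13, Section 3.4], [6].

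Okamoto and Kimura [14] discuss numerical evidence for this in a half disc. They include the restricted problem $\kappa_2=0$, in which $z_2$ is a fluid particle. Non-integrability of the restricted problem in closed domains was put forward by Zannetti and Franzese [21]. We are not aware of a proof, for either problem, that applies to every non-circular domain.

Rigorous work in general domains has mostly concerned regular motion. Ibrahim, Qin and Shen [6] prove confinement results. Féjoz and Wang [4] describe the energy levels, which are compact when $\kappa_1\kappa_2<0$, and construct periodic orbits and invariant tori in several perturbative regimes. Drivas, Glukhovskiy and Khesin [3] relate the case $\kappa_1+\kappa_2=0$ to a billiard system.

Here we settle the question of analytic integrability in smooth simply connected domains for all strengths with $\kappa_1\kappa_2<0$ and $\kappa_1+\kappa_2\neq0$, and for the restricted problem. Along a straight wall two such vortices can translate as an unstable pair. When the pair breaks up near a closed wall, the vortices run around it in opposite directions and meet at a different point. Their impulse is almost conserved on the way, whereas the impulse needed to form the pair again depends on the curvature at the meeting point. This mismatch splits the separatrix. A symmetry of the wall can cancel the mismatch, and in that case we find an obstruction in the position of the meeting point instead.

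Section 2 contains the results. In Section 3 we prove the main theorem, apart from an estimate for the journey around the boundary, given in Section 4, and the symmetric case, treated in Section 5. The remaining statements are proved in Section 6.

## 2. Statement of results

Suppose $\kappa_1\kappa_2<0$ and $\kappa_1+\kappa_2\ne0$. After relabelling the vortices and rescaling time we have
$$\kappa_1=1,\qquad\kappa_2=-\mu,\qquad0<\mu<1.$$
The polynomial $P_\mu(r)=r^3-3\mu r^2+3r-\mu$ has positive derivative, and $P_\mu(\mu/3)<0<P_\mu(\mu)$. Let $r_*\in(\mu/3,\mu)$ be its root. Define $r_\infty\in(0,r_*)$ and $\alpha=\alpha(\mu)$ by
$$\int_{r_\infty}^{r_*}\frac{r+\mu}{r(1-\mu r)}\,dr=2\log\frac{1+r_*}{1-r_*},\qquad\alpha=\frac{r_\infty}{r_\infty+\mu}.\tag{2.1}$$
The number $\alpha$ will be the fraction of the boundary covered by the stronger vortex between two encounters.

We call a flow *chaotic* if it has a compact invariant set with a cross section whose return map has the full one-sided shift on two symbols as a topological factor. The flow then has positive topological entropy on that set.

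**Theorem 2.1.** *Let $0<\mu<1$, and let $\Gamma$ be a component of $\partial\Omega$ which is not a circle. Let $m\geq1$ be the order of the group of rotations preserving $\Gamma$.*

*a) Every real analytic first integral $F:\mathcal F_2\Omega\to\mathbb R$ of (1.1) satisfies $dF\wedge dH\equiv0$.*

*b) If $m\alpha(\mu)\notin\mathbb Z$, then the flow on $H^{-1}(c)$ is chaotic for all sufficiently negative $c$.*

The condition in b) excludes very little.

**Lemma 2.2.** *The function $\alpha$ is strictly increasing on $(0,1)$, and $0<\alpha<1/5$.*

**Corollary 2.3.** *Let $\Omega$ be simply connected and $0<\mu<1$. Then (1.1) has a real analytic first integral independent of $H$ if and only if $\Omega$ is a disc. If $\Omega$ is not a disc, all sufficiently low energy levels are chaotic, except possibly for fewer than $m/5$ values of $\mu$.*

In particular no value of $\mu$ is excluded when $m\le5$, for instance in a non-circular ellipse.

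Next we consider the restricted problem
$$\dot z_1=-\tfrac12J\nabla h(z_1),\qquad\dot z=J\nabla_zG(z,z_1).\tag{2.2}$$
For large $c$ the set $h^{-1}(c)$ contains a closed curve $\Gamma_c$ close to $\Gamma$. When $z_1$ runs along $\Gamma_c$, the equation for $z$ is periodic in time. We regard it as a flow in the extended phase space.

**Theorem 2.4.** *Let $\Gamma$ be a component of $\partial\Omega$ which is not a circle, and let $z_1$ run along $\Gamma_c$ with $c$ sufficiently large. Then the motion of $z$ is chaotic. Every first integral $F(t,z)$ which has the period of $z_1$, is real analytic for $z\in\Omega\setminus\{z_1(t)\}$ and is continuous up to $\Gamma$, is constant.*

**Remark 2.5.** a) In a disc the velocity field in (2.2) is steady in a rotating frame. So Theorem 2.4 also singles out the disc among simply connected domains.

b) For the exceptional values of $\mu$ we prove non-integrability, but not positive entropy. We do not treat strengths of equal sign, the case $\kappa_1+\kappa_2=0$, or multiply connected domains bounded only by circles. In multiply connected domains we work with the Dirichlet Green function throughout.

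## 3. Proof of Theorem 2.1

Let $\ell$ be the length of $\Gamma$. We parametrize $\Gamma$ by arc length as $\gamma(s)$, $s\in\mathbb R/\ell\mathbb Z$, with $\Omega$ on the left. Let $N$ be the inner normal and define the curvature by $\gamma''=kN$. Then $k$ is not constant and has minimal period $\ell/m$. Near $\Gamma$ we write
$$z=\gamma(s)+nN(s),\qquad Y=n-\tfrac12k(s)n^2.$$
The area form is $ds\wedge dY$, so $(s,Y)$ are canonical coordinates.

**Lemma 3.1.** *For points near $\Gamma$,*
$$4\pi G(z_1,z_2)=\log\Big(1+\frac{\rho(z_1)\rho(z_2)}{Q(z_1,z_2)}\Big)+Y_1Y_2R(z_1,z_2),\qquad-2\pi h(z)=\log\rho(z)+\tfrac12Y^2R(z,z).$$
*The functions $\rho,Q,R$ are smooth up to $\Gamma$, and $Q>0$ for $z_1\neq z_2$. Moreover $\rho=2Y+O(Y^3)$ and, with $\xi=s_1-s_2$,*
$$Q=\xi^2+(Y_1-Y_2)^2+k(s_1)(Y_1+Y_2)\big((Y_1-Y_2)^2-\xi^2\big)+O_4.\tag{3.1}$$
*Here $O_j$ denotes a smooth function vanishing to order $j$ at $\xi=Y_1=Y_2=0$.*

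*Proof.* Let $\Omega'\supset\Omega$ be the simply connected domain on the Riemann sphere bounded by $\Gamma$, and let $\varphi$ map it conformally onto the unit disc. By the Kellogg–Warschawski theorem [17, Chapter 3], $\varphi$ is smooth up to $\Gamma$ and $\varphi'\ne0$ there. Put
$$\rho=\frac{1-|\varphi|^2}{|\varphi'|},\qquad Q=\frac{|\varphi(z_1)-\varphi(z_2)|^2}{|\varphi'(z_1)||\varphi'(z_2)|}.$$
The first logarithm in the lemma is then $4\pi G_{\Omega'}$.

Near $\Gamma\times\Gamma$ the difference $G-G_{\Omega'}$ is bounded, by the maximum principle. It is harmonic in each variable and vanishes when either variable lies on $\Gamma$. Odd reflection in the coordinate $\varphi$ shows that it is smooth up to the boundary, so it is divisible by $Y_1Y_2$. This gives the formula for $G$, and letting $z_2\to z_1$ gives the one for $h$.

The function $\rho$ vanishes on $\Gamma$ and solves Liouville's equation $\rho\Delta\rho=|\nabla\rho|^2-4$. Hence $\rho=2n+a(s)n^2+O(n^3)$. Comparing terms of order $n$ gives $2(2a-2k)=8a$. Thus $a=-k$ and $\rho=2Y+O(Y^3)$.

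Finally, Taylor's formula gives $Q=|z_1-z_2|^2+O(|z_1-z_2|^4)$. In the frame $(\gamma',N)$ at $s_1$,
$$z_1-z_2=\big(\xi(1-kn_2),\ n_1-n_2-\tfrac12k\xi^2\big)+O_3.$$
So $|z_1-z_2|^2=\xi^2(1-k(n_1+n_2))+(n_1-n_2)^2+O_4$. Substituting $n_j=Y_j+\frac12kY_j^2+O_3$ proves (3.1). ∎

For small $\varepsilon>0$ we introduce variables $(x,y,\sigma,p)$ by
$$s_1=\sigma,\qquad s_2=\sigma-\varepsilon x,\qquad Y_2=\varepsilon y,\qquad Y_1=\varepsilon y_1,\quad\text{where }y_1:=p+\mu y.$$
Note that $x$ is defined modulo $\ell/\varepsilon$. Set $K=4\pi H-(1+\mu^2)\log(2\varepsilon)$ and measure time in units of $4\pi\varepsilon^2$. Then (1.1) becomes
$$\mu x'=K_y,\qquad\mu y'=-K_x,\qquad\sigma'=\varepsilon K_p,\qquad p'=-\varepsilon K_\sigma.\tag{3.2}$$
We work on the level $K=0$. As $\varepsilon$ varies this covers all sufficiently negative values of $H$. With $D=x^2+(y_1-y)^2$ we put
$$K_0=\log y_1+\mu^2\log y-\mu\log\Big(1+\frac{4y_1y}D\Big),\qquad K_1=\frac{4\mu y_1y(y_1+y)\big((y_1-y)^2-x^2\big)}{D(D+4y_1y)}.$$

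**Lemma 3.2.** *Let $(y,y_1)$ range over a compact subset of $(0,\infty)^2$.*

*a) For $x$ bounded and $D$ bounded away from $0$, the function $K$ is smooth in all variables up to $\varepsilon=0$, and $K=K_0+\varepsilon k(\sigma)K_1+O(\varepsilon^2)$.*

*b) For $1\le|x|\le\ell/(2\varepsilon)$, the function $K-K_0$ and its first derivatives with respect to $y,p,\sigma$ are $O(\varepsilon x^{-2}+\varepsilon^2)$.*

*Proof.* Part a) follows by substitution in Lemma 3.1. In the range of b) we have $Q\ge c\,\varepsilon^2x^2$ for some $c>0$. By (3.1), the function $\varepsilon^{-2}Q-D$ and its derivatives in $y,p,\sigma$ are $O(\varepsilon x^2+\varepsilon^2x^4)$. Therefore $\varepsilon^2/Q-1/D$ and the same derivatives are $O(\varepsilon x^{-2}+\varepsilon^2)$. The terms coming from $R$ and from $\rho/(2Y)-1$ are $O(\varepsilon^2)$, together with these derivatives. ∎

The Hamiltonian $K_0$ describes two vortices in a half plane, a classical integrable system (see for example [20]) in which the impulse $p$ is conserved. We need one of its separatrices.

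**Lemma 3.3.** *There are $p_*,y_*>0$ such that $(0,y_*)$ is a non-degenerate saddle of $K_0(\cdot,\cdot,p_*)$ with value $0$. At this point $\partial_pK_0>0$ and $K_1>0$. Along the unstable branch in $\{y<y_*\}$ we have $x>0$, $x\to+\infty$ and $y/y_1\to r_\infty$. Its mirror image under $x\mapsto-x$ is a stable branch.*

*Proof.* Fix $p>0$ and use $r=y/y_1\in(0,1)$ in place of $y$, so that $y_1=p/(1-\mu r)$. Then
$$\frac{K_0}\mu=\psi(r)-\log\Big(1+\frac{4r}{(x/y_1)^2+(1-r)^2}\Big),$$
where
$$\psi=\mu^{-1}\log y_1+\mu\log y,\qquad\psi'(r)=\frac{r+\mu}{r(1-\mu r)}.$$
On $x=0$ we have $K_0/\mu=f(r):=\psi(r)-2\log\frac{1+r}{1-r}$, and
$$f'(r)=-\frac{P_\mu(r)}{r(1-\mu r)(1-r^2)}.\tag{3.3}$$
So $f$ has a non-degenerate strict global maximum at $r_*$. Since $K_0$ has positive derivative with respect to $x^2$, this point is a non-degenerate saddle.

Multiplying $(x,y,p)$ by $\lambda>0$ adds $(1+\mu^2)\log\lambda$ to $K_0$. Hence the saddle has value $0$ for exactly one $p=p_*$, and Euler's identity gives $p_*\partial_pK_0=1+\mu^2$ there. Clearly $K_1>0$ at the saddle.

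For $p=p_*$, equation (2.1) says that $\psi(r_\infty)=0$. Thus $0<\psi(r)<2\log\frac{1+r}{1-r}$ for $r_\infty<r<r_*$. For these $r$ the equation $K_0=0$ has exactly one solution $x(r)>0$. It tends to $0$ as $r\to r_*$ and to $\infty$ as $r\to r_\infty$. On this curve $\mu y'=-\partial_xK_0<0$, so it is an unstable branch. The last claim holds because $K_0$ is even in $x$. ∎

We next recall what happens to a saddle under a small, slowly varying perturbation. Consider a planar system
$$\frac{d\zeta}{d\tau}=J\nabla_\zeta L(\zeta,\varepsilon\tau,\varepsilon),\qquad L(\zeta,\sigma,\varepsilon)=L_0(\zeta)+\varepsilon k(\sigma)L_1(\zeta)+O(\varepsilon^2),\tag{3.4}$$
with $L$ smooth and $\ell$-periodic in $\sigma$. Let $\zeta_0$ be a non-degenerate saddle of $L_0$. Let $\zeta^0(\tau)$ be a non-constant unperturbed solution tending to $\zeta_0$ as $\tau\to-\infty$, and let $S$ be a short segment transversal to it at $\zeta^0(0)$.

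We use the stable manifold theorem for small non-autonomous perturbations of a hyperbolic equilibrium ([5, Chapter IV], [2]). Its constants do not depend on the period, and it gives the following for small $\varepsilon$.

- Exactly one solution $\zeta_\varepsilon$ stays near $\zeta_0$ for all times. It is $\ell/\varepsilon$-periodic and hyperbolic, and $\zeta_\varepsilon=\zeta_0+O(\varepsilon)$.
- At each time its local invariant curves are $O(\varepsilon)$-close in $C^2$ to those of $\zeta_0$.
- The solution $\zeta_\varepsilon$ and its stable and unstable directions depend in a Lipschitz way on the vector field, measured in $C^2$ with respect to $\zeta$, uniformly in $\tau$.

Consequently, for each $\sigma$ there is a unique solution $\zeta$ in the unstable manifold which lies on $S$ at time $\tau_0=\sigma/\varepsilon$ and is $O(\varepsilon)$-close to $\zeta^0(\tau-\tau_0)$ for $\tau\le\tau_0$. It depends smoothly on $\sigma$ and satisfies $|\zeta-\zeta_\varepsilon|\le Ce^{c(\tau-\tau_0)}$ for $\tau\le\tau_0$, with uniform constants $C,c>0$. The next lemma is the adiabatic form of Melnikov's formula; compare [15, 18].

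**Lemma 3.4.** *Uniformly in $\sigma$,*
$$L(\zeta(\tau_0),\sigma,\varepsilon)-L(\zeta_\varepsilon(\tau_0),\sigma,\varepsilon)=\varepsilon^2k'(\sigma)\int_{-\infty}^0\big(L_1(\zeta^0(\tau))-L_1(\zeta_0)\big)d\tau+o(\varepsilon^2).$$
*In particular $L(\zeta(\tau_0),\sigma,\varepsilon)=L_0(\zeta_0)+\varepsilon k(\sigma)L_1(\zeta_0)+O(\varepsilon^2)$. The same holds for the stable manifold, with $-\int_0^\infty$ in place of $\int_{-\infty}^0$.*

*Proof.* Along any solution $dL/d\tau=\varepsilon L_\sigma$. Hence the difference of the values of $L$ along $\zeta$ and $\zeta_\varepsilon$ has derivative
$$\varepsilon^2k'(\varepsilon\tau)\big(L_1(\zeta)-L_1(\zeta_\varepsilon)\big)+O(\varepsilon^3|\zeta-\zeta_\varepsilon|).$$
Integrate over $(-\infty,\tau_0]$ and use dominated convergence. The second formula follows from $\zeta_\varepsilon=\zeta_0+O(\varepsilon)$ and $\nabla L_0(\zeta_0)=0$. ∎

Near the saddle of Lemma 3.3 we have $K_p>0$. There we solve $K=0$ in the form $p=-\mu L(x,y,\sigma,\varepsilon)$ and use $\tau=\sigma/\varepsilon$ as time. This turns (3.2) into (3.4) with $\zeta=(x,y)$. We obtain a hyperbolic periodic orbit $\mathcal O$, along which the two vortices travel around $\Gamma$ as a pair.

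Fix a small $x_0>0$. Let $\Sigma^\pm$ be the part of $\{K=0,\ x=\pm x_0\}$ near the two branches of Lemma 3.3. Since $K_y>0$ there, $\Sigma^\pm$ are annular cross sections with coordinates $(\sigma,p)$. By Lemma 3.4 the local unstable manifold of $\mathcal O$ meets $\Sigma^+$ in a graph $p=p^u(\sigma)$, and the local stable manifold meets $\Sigma^-$ in a graph $p=p^s(\sigma)$, with
$$p^{u,s}(\sigma)=p_*-\varepsilon\beta k(\sigma)+O(\varepsilon^2),\qquad\beta=\frac{K_1}{\partial_pK_0}(0,y_*,p_*)>0.\tag{3.5}$$

The following proposition, proved in Section 4, describes the motion from $x=x_0$ to $x=\ell/\varepsilon-x_0$.

**Proposition 3.5.** *Fix $C>0$. For small $\varepsilon$, the solution starting at $(\sigma,p)\in\Sigma^+$ with $|p-p_*|\le C\varepsilon$ reaches $\Sigma^-$ at*
$$\big(\sigma+\ell A(p)+\varepsilon c_0+O(\varepsilon^2),\ \ p+O(\varepsilon^2)\big).$$
*Here $c_0$ is a constant, and $A$ is a smooth function with $A(p_*)=\alpha$ and $A'(p_*)<0$.*

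On $\Sigma^-$ we use the coordinates $\sigma$ and $E=p-p^s(\sigma)$. The flow carries the curve $(\theta,p^u(\theta))\in\Sigma^+$ to a smooth simple closed curve $\mathcal C(\theta)=(\tilde\sigma(\theta),\tilde E(\theta))$ in $\Sigma^-$. By (3.5) and Proposition 3.5,
$$\begin{aligned}\tilde\sigma(\theta)&=\theta+\alpha\ell+\varepsilon\big(c_0+c_1k(\theta)\big)+O(\varepsilon^2),\\ \tilde E(\theta)&=\varepsilon\beta\big(k(\theta+\alpha\ell)-k(\theta)\big)+O(\varepsilon^2),\end{aligned}\tag{3.6}$$
where $c_1=-\beta\ell A'(p_*)>0$.

Now fix $\varepsilon$. Since $K_y,K_p>0$, the points of $\Sigma^-$ with $E>0$ have smaller $y$ than the stable manifold. They lie in the sector bounded by the two branches under consideration. By the Grobman–Hartman theorem, for small $E>0$ such a point passes along $\mathcal O$ and then reaches $\Sigma^+$. Let $\theta(\sigma,E)\in\mathbb R$ be the lifted $\sigma$-coordinate of this exit point. As $E\to0$, the passage time tends to infinity and the exit point approaches the graph of $p^u$. Thus the return map $\Pi$ of $\Sigma^-$ has the following property.

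**(R)** *The maps $\Pi$ and $\theta$ are defined and continuous for small $E>0$. As $E\to0$, uniformly for bounded $\sigma$, we have $\theta(\sigma,E)\to\infty$ and $\operatorname{dist}\big(\Pi(\sigma,E),\mathcal C(\theta(\sigma,E))\big)\to0$. The image of $\Pi$ is disjoint from $\mathcal C$.*

The last assertion holds because the backward orbit of a point of $\mathcal C$ never meets $\Sigma^-$ again.

The next lemma combines two known arguments. The first is that a topological crossing yields entropy [1], which we obtain by stretching paths as in [7, 16]. The second is the classical obstruction to analytic integrals [12].

**Lemma 3.6.** *Assume (R). Suppose that $\tilde E$ takes both signs and that $\tilde\sigma(\theta)-\theta$ has oscillation less than $\ell/4$. Then the flow is chaotic. Moreover, a smooth first integral which vanishes on $\mathcal C$ vanishes there to infinite order, as a function on the three-dimensional phase space.*

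*Proof.* Choose $\theta_1<\theta_2\le\theta_1+\ell/2$ at which $\tilde E$ has opposite signs. The set $\tilde\sigma([\theta_1,\theta_2])$ lies in the interior of a compact interval $I$ of length less than $\ell$. Take a small $\delta$ with $0<\delta<\max\{\tilde E(\theta_1),\tilde E(\theta_2)\}$ and put
$$B=I\times[0,\delta],\qquad B_j=\{(\sigma,E)\in B:\ E>0,\ \theta(\sigma,E)-j\ell\in[\theta_1,\theta_2]\}.$$
The sets $B_j$ are compact and pairwise disjoint, and $E\to0$ uniformly on $B_j$ as $j\to\infty$.

Call a path in $B$ *vertical* if it joins $E=0$ and $E=\delta$. For large $j$, every vertical path has a subpath in $B_j$ along which $\theta-j\ell$ passes from one end of $[\theta_1,\theta_2]$ to the other. By (R), the image of this subpath has $\sigma\in I$ modulo $\ell$ and joins $\{E<0\}$ to $\{E>\delta\}$. So every vertical path has a subpath in $B_j$ whose image is vertical.

Fix a large $j$. Iterating and taking nested subpaths, we find for each $(i_n)\in\{0,1\}^{\mathbb N}$ a point $q$ with $\Pi^n(q)\in B_{j+i_n}$ for all $n\geq 0$. The set $\Lambda$ of all such points is compact, and the itinerary is a continuous map from $\Lambda$ onto the shift space. By compactness it remains onto when restricted to the invariant set $\bigcap_n\Pi^n(\Lambda)$. Hence the flow is chaotic.

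For the second claim, take a short arc of $\mathcal C$ in $\{E>0\}$ with an end point on $\{E=0\}$. The integral vanishes on the image of this arc. By (R), this image spirals onto $\mathcal C$ without meeting it. So on every normal segment to $\mathcal C$ the zeros of the integral accumulate at $\mathcal C$, and all normal derivatives vanish along $\mathcal C$. Differentiating along $\mathcal C$ and along the flow gives the claim. ∎

*Proof of Theorem 2.1.* If $m\alpha\notin\mathbb Z$, the function $k(\cdot+\alpha\ell)-k$ is not identically zero. It has mean zero, so it takes both signs. By (3.6) the same is true of $\tilde E$ for all small $\varepsilon$. Lemma 3.6 now proves b).

Next let $\mu$ be arbitrary and let $F$ be an analytic first integral. We claim that for every small $\varepsilon$, the function $F$ is constant on a non-empty open subset of the level $K=0$. The regular part of this level is an analytic manifold, because $H$ is analytic. By continuity $F$ is constant on the unstable manifold of $\mathcal O$, hence on $\mathcal C$. If $\tilde E$ takes both signs, the claim therefore follows from Lemma 3.6. Otherwise it follows from Proposition 5.1 below.

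Thus $dF\wedge dH$ vanishes on a non-empty open subset of every sufficiently low level of $H$. By the coarea formula its zero set has positive measure. Since the form is analytic and $\mathcal F_2\Omega$ is connected, it vanishes identically. ∎

## 4. Proof of Proposition 3.5

For large $|x|$ the function $K_0$ is smooth in $(x^{-2},y,p)$, up to $x^{-2}=0$. There it equals
$$K_\infty=\log y_1+\mu^2\log y,$$
and $\partial_yK_\infty>0$. Choose $x_1$ large. For $|x|\ge x_1$ and $p$ near $p_*$, the equation $K_0=0$ has a unique solution $y=y_0(x^{-2},p)$ near the branches of Lemma 3.3, and $\partial_yK_0$ is bounded below there by a positive constant.

The unperturbed separatrix goes from $x_0$ to $x_1$, and from $-x_1$ to $-x_0$, in finite time. It is transversal to the lines $x=\text{const}$ at the end points. We have $K_\sigma=O(\varepsilon)$ by Lemma 3.2 a), and $p-p_*=O(\varepsilon)$. So on each of these two pieces $p$ changes by $O(\varepsilon^2)$ and $\sigma$ changes by $\varepsilon\cdot\text{const}+O(\varepsilon^2)$.

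It remains to consider $x_1\le|x|\le\ell/(2\varepsilon)$, where $x=\ell/(2\varepsilon)$ and $x=-\ell/(2\varepsilon)$ are identified. Put $\eta=\varepsilon x^{-2}+\varepsilon^2$. The integral of $\eta$ over this range is $O(\varepsilon)$. As long as $p$ stays near $p_*$, Lemma 3.2 b) and $K=0$ give $y=y_0+O(\eta)$ and a positive lower bound for $K_y$. Hence $x$ increases, and
$$\frac{dp}{dx}=-\varepsilon\mu\frac{K_\sigma}{K_y}=O(\varepsilon\eta),\qquad\frac{d\sigma}{dx}=\varepsilon\mu\frac{K_p}{K_y}=\varepsilon\,a(x^{-2},p)+O(\varepsilon\eta).$$
Here $a$ is the smooth function $\mu\,\partial_pK_0/\partial_yK_0$ evaluated at $y=y_0$.

The first equation shows that $p$ changes by $O(\varepsilon^2)$ in total, so the solution traverses the whole range. In the second equation we may replace $p$ by its initial value, at a total cost $O(\varepsilon^2)$. With $A(p)=a(0,p)$ the change of $\sigma$ is then
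$$\ell A(p)-2\varepsilon x_1A(p)+2\varepsilon\int_{x_1}^\infty\big(a(x^{-2},p)-A(p)\big)dx+O(\varepsilon^2).$$
In the terms with a factor $\varepsilon$ we may put $p=p_*$. Adding the three pieces gives the asserted formula.

Finally,
$$A(p)=\frac{\mu/y_1}{\mu/y_1+\mu^2/y}=\frac r{r+\mu},\qquad r=\frac y{y_1},$$
where $y=y_1^{-1/\mu^2}$ and $p=y_1-\mu y$. As functions of $y_1$, the quantity $p$ has positive derivative and $r$ has negative derivative. So $A'<0$. By Lemma 3.3, $r=r_\infty$ when $p=p_*$, and therefore $A(p_*)=\alpha$. ∎

## 5. Doubled separatrices

The following proposition completes the proof of Theorem 2.1 a).

**Proposition 5.1.** *Let $\varepsilon$ be sufficiently small and suppose that $\tilde E$ does not take both signs. Then every analytic first integral is constant near $\mathcal O$ on the level $K=0$.*

*Proof.* By (3.6) the hypothesis forces $m\alpha\in\mathbb Z$, that is, $k(\cdot+\alpha\ell)=k$.

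**Step 1: $\mathcal C=\{E=0\}$.** The form
$$\sum_j\kappa_jY_j\,ds_j=\varepsilon p\,d\sigma+\mu\varepsilon^2y\,dx$$
is a primitive of the symplectic form, up to sign. It is therefore closed on every invariant surface in an energy level. Apply Stokes' theorem to the unstable manifold between $\mathcal O$ and $\mathcal C$, and to the stable manifold between $\mathcal O$ and $\{E=0\}$. This gives $\oint_{\mathcal C}p\,d\sigma=\oint p^s\,d\sigma$, so $\oint_{\mathcal C}E\,d\sigma=0$. Since $\mathcal C$ is a simple closed curve on one side of $\{E=0\}$, this integral is, up to sign, the area between the two curves. Hence they coincide.

So for each $\theta$ the orbit through $(\theta,p^u(\theta))$ is homoclinic to $\mathcal O$. In the time $\tau=\sigma/\varepsilon$ used near $\mathcal O$, it leaves at $\tau_0=\theta/\varepsilon$ and returns at $\tau_1=\tilde\sigma(\theta)/\varepsilon$. Let $e^u,e^s$ be unstable and stable Floquet solutions of the linearization of (3.4) along $\zeta_\varepsilon$, pointing along our two branches. Define amplitudes $a^u(\theta),a^s(\theta)>0$ by
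$$\zeta-\zeta_\varepsilon\sim a^ue^u(\tau)\quad(\tau\to-\infty),\qquad\zeta-\zeta_\varepsilon\sim a^se^s(\tau)\quad(\tau\to+\infty).$$

**Step 2: the product $a^ua^s$ is not constant.** In this step "const" denotes numbers that may depend on $\varepsilon$ but not on $\theta$. Error terms are uniform for $0\le\theta\le\ell$.

The directions of $e^u,e^s$ are $O(\varepsilon)$-close to the eigendirections of the unperturbed saddle. Hence
$$\lambda(\tau):=\frac d{d\tau}\log|e^u|=\lambda_0+O(\varepsilon),$$
where $\lambda_0>0$ is the unstable eigenvalue. Since $\det(e^u,e^s)$ is constant, we also have $\log|e^u|+\log|e^s|=\text{const}+O(\varepsilon)$.

For $\tau\le\tau_0$ put $w=\zeta-\zeta_\varepsilon$. The local unstable curves are uniformly $C^2$ and tangent to $e^u$, so $\frac d{d\tau}\log|w|-\lambda=O(|w|)$. Moreover
$$\log\big(a^u|e^u(\tau_0)|\big)=\log|w(\tau_0)|-\int_{-\infty}^{\tau_0}\Big(\frac d{d\tau}\log|w|-\lambda\Big)d\tau.$$
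By dominated convergence the right-hand side tends, as $\varepsilon\to0$, to its value for the unperturbed system, which is independent of $\theta$. In the same way $\log(a^s|e^s(\tau_1)|)=\text{const}+o(1)$. Together,
$$\log(a^ua^s)=\text{const}+\int_{\tau_0}^{\tau_1}\lambda\,d\tau+o(1).$$

Shifting $\sigma$ by $\alpha\ell$ preserves $k$, so it changes (3.4) only by $O(\varepsilon^2)$. Thus $\lambda(\tau+\alpha\ell/\varepsilon)=\lambda(\tau)+O(\varepsilon^2)$. It follows that the integral of $\lambda$ over $[\tau_0,\tau_0+\alpha\ell/\varepsilon]$ equals $\text{const}+O(\varepsilon)$. By (3.6),
$$\tau_1-\tau_0-\alpha\ell/\varepsilon=c_0+c_1k(\theta)+O(\varepsilon).$$
Therefore
$$\log(a^ua^s)=\text{const}+\lambda_0c_1k(\theta)+o(1).$$
Since $\lambda_0c_1\neq0$ and $k$ is not constant, this proves Step 2 for small $\varepsilon$.

**Step 3: a non-constant integral forces $a^ua^s$ to be constant.** Take an analytic section transversal to $\mathcal O$ in the energy level. Its Poincaré map is analytic and area preserving, with a hyperbolic fixed point. By Moser's theorem [11] there are analytic canonical coordinates in which this map is
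$$(u,v)\mapsto\big(u\,\omega(uv),\ v/\omega(uv)\big),\qquad\omega(0)>1.$$
Expand the integral as
$$F=\phi(uv)+\sum_{n\ge1}\big(u^n\phi_n(uv)+v^n\chi_n(uv)\big).$$
Invariance gives $\phi_n=\chi_n=0$, so $F=\phi(uv)$. Suppose that $\phi$ is not constant.

We may assume that our branches correspond to the positive half axes. Following the homoclinic orbits defines an area preserving map $(u,v)\mapsto(\hat u,\hat v)$ near a long segment of the positive $u$-axis. It commutes with the Poincaré map and sends $(u,0)$ to a point $(0,V(u))$.

On $v=0$, area preservation gives $-\hat u_vV'=1$. Comparing leading terms in $\phi(\hat u\hat v)=\phi(uv)$ as $v\to0$ gives $\hat u_vV=\pm u$. Hence $V$ is a constant multiple of $u$ or of $1/u$. Commutation with the Poincaré map gives $V(\omega(0)u)=V(u)/\omega(0)$, so $uV(u)$ is constant.

The Poincaré map is linear on both axes. Iterating it backwards and forwards therefore shows that $u$ and $V(u)$ are fixed multiples of the amplitudes $a^u$ and $a^s$ of the orbit. Thus $a^ua^s$ is constant, contrary to Step 2. So $\phi$ is constant. ∎

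## 6. Proof of the remaining results

*Proof of Lemma 2.2.* By (3.3), for $0<r<1$,
$$\frac{\mu-r}r-f'(r)=\frac{2-\mu^2-3\mu r+(2+\mu^2)r^2-\mu r^3}{(1-\mu r)(1-r^2)}.$$
The numerator decreases with $\mu$ and equals $(1-r)^3$ at $\mu=1$. So $f'\le(\mu-r)/r$. For $p=p_*$ we have $f(r_*)=0$, and hence
$$\psi(\mu/4)\ge\mu+f(\mu/4)\ge\mu-\int_{\mu/4}^\mu\frac{\mu-r}r\,dr=\mu\big(\tfrac74-\log4\big)>0.$$
Thus $r_\infty<\mu/4$, which means $\alpha<1/5$.

Now put $r=\mu w$ and $\nu=\mu^2$. Then $w_\infty<\frac14$ and $\frac13<w_*<1$, and (2.1) reads
$$\int_{w_\infty}^{w_*}\frac{1+w}{w(1-\nu w)}\,dw=\int_0^{w_*}\frac{4\,dw}{1-\nu w^2}.$$
The two integrands agree at $w_*$. Differentiating in $\nu$, we find that $dw_\infty/d\nu$ has the sign of
$$\int_{w_\infty}^{w_*}\frac{1+w}{(1-\nu w)^2}\,dw-\int_0^{w_*}q(w)\,dw,\qquad q(w)=\frac{4w^2}{(1-\nu w^2)^2}.\tag{6.1}$$

For $w\le w_*$ we have $f'\ge0$, that is, $\frac{1+w}{1-\nu w}\ge\frac{4w}{1-\nu w^2}$. Squaring and using $1+w\le2$ shows that the first integrand in (6.1) is at least $2q$. Since $q/w^2$ is increasing and $w_\infty/w_*<\frac34$,
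$$\int_0^{w_\infty}q<\frac{27}{64}\int_0^{w_*}q.$$
So (6.1) is positive, and $\alpha=w_\infty/(1+w_\infty)$ is strictly increasing. ∎

*Proof of Corollary 2.3.* For a disc the second integral was given in the introduction. Otherwise apply Theorem 2.1 to $\Gamma=\partial\Omega$. By Lemma 2.2, $m\alpha(\mu)$ is an integer for fewer than $m/5$ values of $\mu$. ∎

*Proof of Theorem 2.4.* Define $\varepsilon$ by $-2\pi c=\log(2\varepsilon)$ and let $\sigma=s_1$. By Lemma 3.1 the vortex satisfies
$$Y_1=\varepsilon\big(1+O(\varepsilon^2)\big),\qquad\dot\sigma=U,\qquad4\pi\varepsilon U=1+O(\varepsilon^2),$$
with remainders smooth in $(\sigma,\varepsilon)$. For the particle put $s=\sigma+\varepsilon x$ and $Y=\varepsilon y$, and use $\tau=\sigma/\varepsilon$ as time. Its motion is then of the form (3.4) with $L=G/(\varepsilon U)-y$. With $D=x^2+(1-y)^2$, Lemma 3.1 gives
$$L_0=\log\Big(1+\frac{4y}D\Big)-y,\qquad L_1=\frac{4y(1+y)\big(x^2-(1-y)^2\big)}{D(D+4y)}.$$
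For all $\varepsilon$ we have $L=0$ on the invariant line $y=0$. We extend $L$ smoothly across this line.

Since $L_0=y\big(\frac4{1+x^2}-1\big)+O(y^2)$, the points $(\pm\sqrt3,0)$ are non-degenerate saddles. They continue to hyperbolic periodic orbits $\mathcal O_\pm$ on $y=0$. For small $\varepsilon$, all solutions on $y=0$ between these orbits go from $\mathcal O_-$ to $\mathcal O_+$.

In $y>0$ the set $L_0=0$ is the upper half of Kelvin's oval, whose splitting under an external oscillating strain was studied in [19]. Its equation is
$$x^2=X(y):=2y\coth\frac y2-1-y^2=3-y^2+\sum_{n\ge1}\frac{8y^2}{y^2+4\pi^2n^2}.$$
The series shows that $-1\le dX/d(y^2)\le-\frac23$. So $X$ has a unique positive zero $b$, and
$$3\le b^2\le\tfrac92,\qquad X(y)\ge\tfrac23(b^2-y^2)\quad\text{for }0\le y\le b.\tag{6.2}$$
On the oval $dy/d\tau=8xy/(D(D+4y))$, and $\partial_yL_0(0,b)<0$. Thus the oval is an orbit from $(\sqrt3,0)$ to $(-\sqrt3,0)$. The integral of $L_1$ along it is
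$$M=\int_{-\infty}^\infty L_1\,d\tau=\int_0^b(1+y)\Big(\sqrt X-\frac{(1-y)^2}{\sqrt X}\Big)dy.$$
The integrand increases with $X$. Using (6.2) and substituting $y=b\sin\vartheta$, we get
$$\sqrt{\tfrac23}\,M\ge\int_0^{\pi/2}(1+y)\Big(\tfrac23b^2\cos^2\vartheta-(1-y)^2\Big)d\vartheta=b^2\Big(\frac{5\pi}{12}-\frac{4b}9\Big)+b-\frac\pi2>0.$$

Let $\Sigma$ be the cross section $\{x=0\}$ near $y=b$, with coordinates $(\sigma,L)$. We apply Lemma 3.4, using that $L_1$ is even in $x$ and that $L=0$ on $\mathcal O_\pm$. The unstable manifold of $\mathcal O_+$ and the stable manifold of $\mathcal O_-$ first meet $\Sigma$ in graphs
$$L^u(\sigma)=\tfrac12\varepsilon^2Mk'(\sigma)+o(\varepsilon^2),\qquad L^s(\sigma)=-\tfrac12\varepsilon^2Mk'(\sigma)+o(\varepsilon^2).$$
In the coordinates $\sigma$ and $E=L-L^s(\sigma)$ the first graph is
$$\mathcal C(\theta)=\big(\theta,\ \varepsilon^2Mk'(\theta)+o(\varepsilon^2)\big).$$
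As $k$ is periodic and not constant, the second component takes both signs for small $\varepsilon$.

The side $E>0$ is the inner side of the oval. A solution starting with small $E>0$ follows the stable manifold to $\mathcal O_-$. It then follows the wall to $\mathcal O_+$, remaining in $y>0$, and returns to $\Sigma$ along the unstable manifold of $\mathcal O_+$. Apply the Grobman–Hartman theorem at both orbits and continuous dependence in between. As $E\to0$, the return time tends to infinity and the return point approaches $\mathcal C$. So (R) holds, with $\theta$ the lifted value of $\sigma$ at the return, and Lemma 3.6 shows that the flow is chaotic.

A first integral which is continuous up to $\Gamma$ is constant on the unstable manifold of $\mathcal O_+$. By Lemma 3.6 it agrees with this constant to infinite order along $\mathcal C$. If it is analytic, it is therefore constant. ∎
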